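# Formulas as sets of types: a short proof and a correction of Caramello's characterization of atomic theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caramello's theorem relates three properties of a complete geometric theory with a model: being Boolean and countably categorical, being atomic, and having only atomic models. We give a short elementary proof, based on the map that sends a formula to the set of types containing it. We also show that one implication is false as originally stated, by means of a theory whose only model has one element. That implication holds exactly when the theory has enough models, a property that the original proof uses without justification. All the other implications are proved under the original hypotheses.

## 1. Introduction

Throughout, "model" means a model in **Set** unless another topos is named, and "countable" includes finite. For a geometric theory $T$, consider the conditions:

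- **(i)** $T$ is countably categorical and Boolean.
- **(ii)** $T$ is atomic.
- **(iii)** Every model of $T$ is atomic.

### Previous results

The main theorem of Caramello [4, Theorem 2.17] asserts that (i), (ii) and (iii) are equivalent whenever $T$ is complete and has a model. Remark 2.18(b) there adds that (ii) ⇔ (iii) for every theory with enough models, and that (ii) ⇒ (i) for every complete theory. All references to [4] are to the arXiv text; I have not compared it with the journal version.

For coherent theories, (i) ⇔ (ii) is due to Blass and Ščedrov [3]. The uniqueness of countable atomic models in classical model theory is due to Vaught [13]. The proof in [4] adapts that argument and also uses the theorem that a Boolean topos with enough points is atomic [9, C3.5.2]. The categoricity result is quoted in [6, 8], and Kamsma and Wrigley [10] prove related results for existentially closed models of coherent theories. I know of no other proof of the whole characterization, and of no earlier correction.

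### What is new

The statement in [4] cannot be proved literally, because (iii) does not imply (ii). The correct statement uses the following condition.

- **(iii′)** Every model of $T$ is atomic, and $T$ has enough models.

**Theorem A.** *Let $T$ be a complete geometric theory with a model. Then (i), (ii) and (iii′) are equivalent. Moreover, (iii) alone implies that $T$ is countably categorical.*

**Theorem B.** *There is a complete geometric theory over a countable signature that has a model and satisfies (iii), but satisfies neither (i) nor (ii).*

Theorem A puts no restriction on the size of the signature or of the theory. It gives the original equivalence **for every theory for which that equivalence is true**. Indeed, if $T$ has enough models or fails (iii), then (iii) and (iii′) agree. In the remaining case (iii) holds and, by Theorem A, (ii) fails. The two additions in [4, Remark 2.18(b)] are also proved below.

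The contributions of this paper are Theorem B and a simpler proof of Theorem A. The proof shows that each of (i), (ii) and (iii′) says that *formulas, up to provable equivalence, correspond bijectively to sets of types*. It uses no result of [4]. Section 5 compares the two proofs.

## 2. Definitions and background

The definitions are those of [4]. As there, signatures are one-sorted for convenience.

Let $L_n$ be the set of geometric formulas in the context $\bar x=x_1,\dots,x_n$, modulo $T$-provable equivalence. Write $\varphi\le\psi$ if $T$ proves $\varphi\vdash_{\bar x}\psi$. Finite meets in $L_n$ are conjunctions, and arbitrary joins are disjunctions.

The *type* of an $n$-tuple $\bar a$ in a model $M$ is
$$\operatorname{tp}(\bar a)=\{\varphi\in L_n : M\models\varphi(\bar a)\}.$$
Let $S_n$ be the set of types of $n$-tuples in all models of $T$. A type $p\in S_n$ is *complete* if it is maximal in $S_n$ under inclusion. It is *principal*, with generator $\alpha$, if $p=\{\psi:\alpha\le\psi\}$. A model is *atomic* if the type of each of its tuples is principal and complete.

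The theory $T$:

- is *complete* if $L_0=\{\bot,\top\}$ and $\bot\ne\top$;
- *has enough models* if every geometric sequent true in all models is provable;
- is *countably categorical* if any two countable models are isomorphic;
- is *Boolean*, or *atomic*, if its classifying topos $\mathbf{Set}[T]$ is.

A topos $\mathcal E$ is atomic if the constant-object functor $\Delta:\mathbf{Set}\to\mathcal E$ preserves exponentials and the subobject classifier. An *atom* is an object with exactly two subobjects.

We use the soundness of geometric logic in Grothendieck toposes [9, D1.3.2]. We also use the following part of the construction of the classifying topos [9, D1.4 and D3.1].

> If $G$ is the universal model in $\mathbf{Set}[T]$, then interpretation in $G$ is an order isomorphism $L_n\cong\operatorname{Sub}(G^n)$, and the subobjects of the powers $G^n$ generate $\mathbf{Set}[T]$.

The next lemma is standard. We include its proof for completeness.

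**Lemma 0.**

(a) *An atomic theory is Boolean, and for a Boolean theory every $L_n$ is a Boolean algebra.*

(b) *If every $L_n$ is isomorphic to a power set, then $T$ is atomic.*

*Proof.* (a) In an atomic topos $\Omega\cong\Delta2=1\sqcup1$, so the topos is Boolean. In a Boolean topos every subobject lattice is Boolean.

(b) Each generator is a union of atoms, and the image of an atom is an atom. So every object $X$ is the union of the set $\pi X$ of its atoms. Distinct atoms are disjoint, so $X$ is their coproduct. This is the usual description of an atomic topos [2].

Explicitly, subobjects of $X$ correspond to subsets of $\pi X$, and arrows $X\to\Delta J$ to functions $\pi X\to J$. Hence $\Delta2$ classifies subobjects. Since $\pi(X\times\Delta I)=\pi X\times I$, evaluation gives $\operatorname{Hom}(X,\Delta(J^I))\cong\operatorname{Hom}(X\times\Delta I,\Delta J)$. So $\Delta$ preserves exponentials. ∎

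## 3. Proof of Theorem A

For any geometric theory $T$, consider the Stone map
$$\rho_n:L_n\longrightarrow\mathcal P(S_n),\qquad \varphi\longmapsto[\varphi]=\{p\in S_n:\varphi\in p\}.$$
By the definition of satisfaction, it preserves finite meets and arbitrary joins. This has two immediate consequences.

**(S)** *$\rho_n$ is surjective if and only if its image contains every singleton.*

**(I)** *All the $\rho_n$ are injective if and only if $T$ has enough models.*

For (I), note that $\varphi\vdash_{\bar x}\psi$ holds in all models exactly when $[\varphi]\subseteq[\psi]$, and that a meet-preserving map is injective exactly when it reflects order.

**Lemma 1.** *If every model is atomic, then all the $\rho_n$ are surjective. If all the $\rho_n$ are bijective, then every model is atomic.*

*Proof.* If $\alpha$ generates $p$, then $[\alpha]=\{q\in S_n:q\supseteq p\}$. This equals $\{p\}$ when $p$ is complete, so (S) gives the first claim.

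Now let $\rho_n$ be bijective, let $p\in S_n$, and take $\alpha$ with $[\alpha]=\{p\}$. Any type that includes $p$ contains $\alpha$, and so equals $p$. Thus $p$ is complete. It is principal because
$$\alpha\le\psi\iff\{p\}\subseteq[\psi]\iff\psi\in p.\qquad∎$$

**Lemma 2.** *If $T$ is Boolean, then all the $\rho_n$ are surjective. If $T$ is also complete and has a model, then they are bijective.*

*Proof.* By Lemma 0(a), $L_n$ is a Boolean algebra. The map $\rho_n$ preserves complements, being a homomorphism of bounded lattices. Its image is therefore closed under complements and arbitrary unions, and hence under arbitrary intersections. So the image contains every singleton
$$\{p\}=\bigcap_{\varphi\in p}[\varphi]\ \setminus\ \bigcup_{\varphi\notin p}[\varphi],\tag{1}$$
and (S) applies.

Now let $T$ be complete with a model $M$, and suppose $\varphi\not\le\psi$. Then $\chi=\varphi\wedge\neg\psi\ne\bot$, where $\neg$ is the complement in $L_n$. Hence $\exists\bar x\,\chi\ne\bot$, and completeness gives $\exists\bar x\,\chi=\top$. So some tuple of $M$ satisfies $\chi$, and its type lies in $[\varphi]\setminus[\psi]$. Thus $\rho_n$ is injective. ∎

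**Lemma 3.** *If $T$ is complete and all the $\rho_n$ are surjective, then $T$ is countably categorical.*

*Proof.* We use the classical back-and-forth argument, as in [13] and [4]. Let $M$ and $N$ be countable models. Their empty tuples have the same type, by completeness.

Suppose that $\bar a$ in $M$ and $\bar b$ in $N$ have the same type, and let $a'\in M$. Choose $\theta(\bar x,y)$ with $[\theta]=\{\operatorname{tp}(\bar a,a')\}$. Then $\exists y\,\theta\in\operatorname{tp}(\bar a)=\operatorname{tp}(\bar b)$. So $N\models\theta(\bar b,b')$ for some $b'$, which means that $\operatorname{tp}(\bar b,b')=\operatorname{tp}(\bar a,a')$. The same holds with $M$ and $N$ exchanged.

List the elements of $M\sqcup N$ in a finite or infinite sequence. Starting from the empty tuples, apply the extension step to each element in turn. We obtain sequences $(a_j)$ and $(b_j)$, possibly with repetitions, that exhaust $M$ and $N$ and whose corresponding finite initial segments have the same type. In particular $a_j=a_k$ if and only if $b_j=b_k$, so $a_j\mapsto b_j$ is a well-defined bijection. It preserves and reflects atomic formulas, so it is an isomorphism. ∎

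**Proof of Theorem A.** Lemmas 0 and 2 give
$$T\text{ atomic}\ \Longrightarrow\ T\text{ Boolean}\ \Longrightarrow\ \text{all }\rho_n\text{ bijective}\ \Longrightarrow\ T\text{ atomic}.\tag{2}$$
By Lemma 3, these equivalent conditions imply countable categoricity, so they are equivalent to (i). By (I) and Lemma 1, the bijectivity of all the $\rho_n$ is equivalent to (iii′). Finally, (iii) implies countable categoricity by Lemmas 1 and 3. ∎

The same lemmas give both additions in [4, Remark 2.18(b)].

**Corollary.** *For every theory with enough models, (ii) ⇔ (iii). For every complete theory, (ii) ⇒ (i).*

*Proof.* If $T$ has enough models, then all the $\rho_n$ are injective. So (2) holds by Lemma 0 and the first part of Lemma 2, and bijectivity is equivalent to (iii) by Lemma 1. The second claim follows from Lemma 0(a), the first part of Lemma 2, and Lemma 3. ∎

For many-sorted signatures, replace $n$ by a finite list of sorts, and call a model countable if it has countably many elements in total. The proofs are unchanged.

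## 4. Proof of Theorem B

Take a constant $c$ and unary predicates $P_{k,i}$ for $k\in\mathbb N$ and $i\in\{0,1\}$. Let $T$ have the following axioms:

$$
\begin{array}{lll}
\text{(A1)}&\top\vdash P_{k,i}(c)&\text{for all }k,i;\\[3pt]
\text{(A2)}&P_{k,0}(x)\wedge P_{k,1}(x)\vdash_x x=c&\text{for all }k;\\[3pt]
\text{(A3)}&\top\vdash_x\bigvee_{k\in\mathbb N}P_{k,r(k)}(x)&\text{for all }r\in\{0,1\}^{\mathbb N}.
\end{array}
$$

**Step 1: $T$ has exactly one model, up to isomorphism.** The one-element structure in which every predicate holds is a model. Suppose that some model had an element $a\ne c$. By (A2), for each $k$ we could choose $r(k)$ such that $P_{k,r(k)}(a)$ is false. This contradicts (A3). So every model has one element, and (A1) determines its structure.

**Step 2: $T$ is complete.** Call a geometric formula $\varphi(\bar x)$ *refutable* if $T$ proves $\varphi\vdash_{\bar x}\bot$. Call it *witnessed* if $T$ proves $\top\vdash\varphi(c,\dots,c)$. By induction, every geometric formula is refutable or witnessed:

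- The formula $\top$ is witnessed. So is every atomic formula, by (A1) and reflexivity of equality.
- A conjunction is witnessed if both conjuncts are. Otherwise one conjunct is refutable, and so is the conjunction.
- A disjunction, possibly empty, is witnessed if some disjunct is. Otherwise all disjuncts are refutable, and so is the disjunction.
- If $\psi$ is refutable, so is $\exists y\,\psi$. If $\psi$ is witnessed, so is $\exists y\,\psi$, taking $y=c$.

In particular, every sentence is equivalent to $\bot$ or $\top$. These are distinct because $T$ has a model.

**Step 3: $T$ satisfies (iii).** By Step 1, $S_n$ has a single element $p$, which is therefore complete. It contains the formula
$$\alpha=(x_1=c\wedge\dots\wedge x_n=c),$$
read as $\top$ when $n=0$. If $\psi\in p$, then $\psi$ is not refutable, by soundness. So $\psi$ is witnessed, and the rules for equality give $\alpha\le\psi$. Conversely, $\alpha\le\psi$ implies $\psi\in p$. Thus $p$ is principal.

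**Step 4: $T$ does not have enough models.** The sequent $\top\vdash_x x=c$ holds in the unique model. To show that it is unprovable, we give a model in another topos in which it fails.

Let $B$ be the complete Boolean algebra of regular open subsets of the Cantor space $\{0,1\}^{\mathbb N}$. Finite meets in $B$ are intersections, and a family has join $1$ exactly when its union is dense. Put
$$U_{k,i}=\{s\in\{0,1\}^{\mathbb N}:s(k)=i\}.$$
These sets are clopen, so they belong to $B$.

In the topos $\mathbf{Sh}(B)$ of sheaves on the locale $B$, let $N=1\sqcup1$. Then $\operatorname{Sub}(N)=B\times B$. Interpret $c$ as the first injection $1\to N$, so that $x=c$ defines the subobject $(1,0)$. Interpret $P_{k,i}$ as the subobject $(1,U_{k,i})$. The axioms hold:

- (A1) holds because each first coordinate is $1$.
- (A2) holds because $(1,U_{k,0})\wedge(1,U_{k,1})=(1,0)$.
- (A3) holds because $\bigcup_kU_{k,r(k)}$ omits only the point $k\mapsto1-r(k)$. The union is therefore dense, and $\bigvee_k(1,U_{k,r(k)})=(1,1)$.

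But $(1,0)\ne(1,1)$, so $\top\vdash_x x=c$ fails in $N$. By soundness, it is not provable in $T$.

Thus $T$ is complete, has a model, and satisfies (iii) but not (iii′). By Theorem A, it satisfies neither (i) nor (ii). ∎

The use of an atomless complete Boolean algebra to obtain a topos without points is due to Barr [1]. In the language of forcing, the second element of $N$ carries a Cohen real.

## 5. Comparison with the original proof

**The gap.** The proof of (iii) ⇒ (ii) in [4] says: "As we have already observed, under our hypotheses $\mathbb T$ has enough models". That observation was made only for Boolean theories, and Booleanness is what is being proved at that point. In our terms, (iii) makes the maps $\rho_n$ surjective but need not make them injective. In Section 4, $\rho_1$ identifies the inequivalent formulas $x=c$ and $\top$.

The applications in Section 3 of [4] use only (ii) ⇒ (i), so the gap does not affect them. The missing hypothesis is also automatic in two familiar cases:

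- coherent theories, by Deligne's theorem [11, IX.11];
- theories with a countable signature, countably many axioms and only countable disjunctions [12] (see also [7]).

For these theories Theorem A gives the original statement verbatim. The second case explains why our counterexample has uncountably many axioms.

**The simplification.** The table lists the ingredients of the original proof that are no longer needed.

| Used in [4] | Replacement here |
|---|---|
| Boolean toposes with enough points are atomic [9, C3.5.2] | The set identity (1) |
| Enough models is equivalent to enough points [4, Proposition 2.3] | Not needed |
| Conservativity of models, via a translation of infinitary first-order formulas into geometric ones [4, Remark 2.7 and Proposition 2.9] | Completeness applied to the sentence $\exists\bar x\,\chi$ in Lemma 2 |
| The criterion for Booleanness by stably consistent formulas [5], followed by a separate argument for the existence of atoms | Lemma 1 and (I), which make $L_n$ a power set |
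| A separate argument for finite models, using sequents that fix the cardinality | One enumeration of $M\sqcup N$ |

The Stone map, the back-and-forth method and the argument on fields of sets behind (1) are classical. The saving comes from comparing every condition with the bijectivity of $\rho_n$, which leaves only the three short lemmas of Section 3 and the standard Lemma 0.
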